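\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Extending codimension two subvarieties of a hypersurface by lifting their equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Ravindra and Raychaudhury on extendable codimension $2$ subvarieties of a hypersurface of degree $d$. The extension is a component of the base locus of the degree $e$ equations of the subvariety. The proof applies to every smooth hypersurface of dimension at least $3$, and replaces their bound $\binom{e+5}{4}\le 2d-4$ by $d>2e$. In the same range, we show that globally generated ACM bundles with first Chern class $e$ split.
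\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bbP^{n+1}$ be a smooth hypersurface of degree $d$. One way to compare $X$ with its ambient space is to ask which subvarieties of $X$ are obtained by restriction. Following \cite{RR25}, call a subscheme $Z\subset X$ of codimension $2$ {\it extendable} if it is the scheme-theoretic intersection of $X$ with some $\Sigma\subset\bbP^{n+1}$ of pure codimension $2$.

\smallskip

Motivated by the Noether--Lefschetz theorem, Griffiths and Harris \cite{GH85} raised the question of extendability for curves on a general threefold of degree $d\ge 6$. Voisin \cite{Voi89} found curves which do not extend. Mohan Kumar, Rao and Ravindra \cite{MKRR09} then produced many more examples from arithmetically Cohen--Macaulay (ACM) bundles. They also proved that an ACM subvariety of codimension $2$ extends as soon as its conormal sequence splits. In another direction, Chen and Yang \cite[Theorem B]{CY25} showed that, for $X$ general and $d$ large in terms of $n$ and $s$, every positive-dimensional subvariety of degree at most $sd$ is obtained by restriction, up to embedded points.

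\smallskip

Ravindra and Raychaudhury \cite{RR25} gave an explicit criterion for extendability, stated below as Theorem \ref{main}. Their proof attaches a bundle to $Z$ by the Hartshorne--Serre correspondence, replaces $Z$ by a smooth degeneracy locus, and cuts down to a curve on a threefold. The normal bundle sequence of this curve is split using the generality of $X$, Green's theorem on Koszul complexes and the Beauville--M\'erindol criterion. The results of \cite{MKRR09} then split the bundle, and this yields $\Sigma$.

\smallskip

In this article we find $\Sigma$ directly. The forms of degree $e$ which cut out $Z$ on $X$ define a scheme $B\subset\bbP^{n+1}$. If $B$ had codimension $3$, then $Z$ would be a component of a complete intersection of type $(e,e,e)$, and its canonical sheaf is too positive for that. So $B$ has a component of codimension $2$, and this is the required $\Sigma$. Besides counting dimensions, we use only the Koszul resolution of a complete intersection and the definition of the dualizing sheaf.

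\smallskip

The closest earlier argument that we know is due to Lopez, Ravindra and Raychaudhury \cite[Lemmas 3.7 and 3.8]{LRR26}. By lifting equations, they observe that a curve cut out on a threefold by {\it linear} forms is a line or a plane section. They then compare canonical bundles to exclude certain vector bundles on cubic threefolds. Our proof can be viewed as a version of this dichotomy for forms of any degree. The comparison of $Z$ with a complete intersection containing it is standard in liaison theory \cite{PS74}.

\medskip

\noindent{\it Conventions.} The ground field is $\mathbb C$ and, as in \cite{RR25}, varieties are integral. Throughout, $n\ge 3$, $\bbP:=\bbP^{n+1}$, and $f$ is an equation of $X$. A {\it pure} scheme is equidimensional and has no embedded points. We write $\HH^i_*(\mathcal F):=\bigoplus_t\HH^i(\mathcal F(t))$. A subvariety $Z\subset X$ is ACM if $\HH^i_*(I_{Z/X})=0$ for $1\le i\le\dim Z$, and a bundle $E$ on $X$ is ACM if $\HH^i_*(E)=0$ for $0<i<n$.

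\section{Statements of the main results}

The theorem to be reproved is the following.

\begin{thm}[{\cite[Theorem 1]{RR25}}]\label{main}
Let $Z$ be an ACM, local complete intersection subvariety of codimension $2$ in a general hypersurface $X\subset\bbP^{n+1}$ of degree $d$, where $n\ge4$. Suppose that for some integer $e>0$,
\begin{enumerate}
\item[(i)] $\binom{e+5}{4}\le 2d-4$,
\item[(ii)] $I_{Z/X}(e)$ is globally generated, and
\item[(iii)] the graded module $\HH^0_*(\omega_Z\otimes\omega_X^{-1})$ is generated in degree $-e$.
\end{enumerate}
Then $Z$ is extendable. This remains true for $n=3$ if in {\rm (ii)} one requires $I_{Z/\bbP^4}(e)$ to be globally generated.
\end{thm}

It is a special case of the next result, in which $X$ need not be general, and $Z$ need not be ACM or a local complete intersection.

\begin{thm}\label{strong}
Let $Z$ be a subvariety of codimension $2$ in a smooth hypersurface $X\subset\bbP^{n+1}$ of degree $d$, where $n\ge3$. Suppose that for some integer $e>0$,
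\begin{enumerate}
\item[(a)] $d>2e$,
\item[(b)] $I_{Z/X}(e)$ is globally generated, and
\item[(c)] $\HH^0(Z,\omega_Z\otimes\omega_X^{-1}(-e))\ne0$.
\end{enumerate}
Then $Z=X\cap\Sigma$ as schemes, for a subvariety $\Sigma\subset\bbP^{n+1}$ of codimension $2$.
\end{thm}

The statement fails for $d=2e$ (Remark \ref{sharp}). Lifting equations also gives a splitting theorem, which is \cite[Theorem 3]{RR25} when $X$ is general, $n\ge4$ and (i) holds.

\begin{thm}\label{bundles}
Let $X\subset\bbP^{n+1}$ be a smooth hypersurface of degree $d$, where $n\ge 3$, and let $E$ be a globally generated ACM bundle on $X$ with $\det E=\Oh_X(e)$. If $d>2e$, then $E$ is a direct sum of line bundles.
\end{thm}

The whole proof of Theorem \ref{main} consists of Lemma \ref{ci}, the proof of Theorem \ref{strong}, and the check of hypotheses which opens Section \ref{last}. Nothing else in the article is needed for it.

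\section{Preliminaries on complete intersections}

For a projective scheme $Z$ of dimension $m$, the dualizing sheaf $\omega_Z$ is defined by the property
\begin{equation}\label{duality}
\Hom(\mathcal F,\omega_Z)\cong\HH^m(Z,\mathcal F)^\vee\quad\text{for all coherent }\mathcal F .
\end{equation}
It always exists, and it is the usual canonical bundle when $Z$ is a local complete intersection \cite[III.7.5 and III.7.11]{Har77}.

\begin{lemma}\label{ci}
Let $Z\subset\bbP$ be a subvariety of dimension $n-2$, let $e>0$, and let $B$ be the base scheme of $V:=\HH^0(\bbP,I_{Z/\bbP}(e))$. If $\dim B\le n-2$, then
$$\HH^0(Z,\omega_Z(-t))=0\quad\text{for all } t>3e-n-2.$$
\end{lemma}

\begin{proof}
Given finitely many subvarieties of dimension at least $n-1$, none of them lies in $B$, so a general member of $V$ vanishes identically on none of them. Applying this three times, starting from $\bbP$, we obtain $g_1,g_2,g_3\in V$ which define a complete intersection $W\supset Z$ of dimension $n-2$. Its twisted Koszul resolution is
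$$0\to\Oh_\bbP(t-3e)\to\Oh_\bbP(t-2e)^{\oplus3}\to\Oh_\bbP(t-e)^{\oplus3}\to\Oh_\bbP(t)\to\Oh_W(t)\to0.$$
Line bundles on $\bbP$ have no cohomology in degrees $n-2$, $n-1$ and $n$, and $\HH^{n+1}(\Oh_\bbP(t-3e))=0$ because $t-3e>-n-2$. Hence $\HH^{n-2}(\Oh_W(t))=0$. Now consider the exact sequence
$$\HH^{n-2}(\Oh_W(t))\longrightarrow\HH^{n-2}(\Oh_Z(t))\longrightarrow\HH^{n-1}(I_{Z/W}(t)).$$
The last term vanishes since $\dim W=n-2$. So the middle term vanishes, and by \eqref{duality} so does its dual $\HH^0(\omega_Z(-t))$.
\end{proof}

\section{Proof of Theorem \ref{strong} via the base locus}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $B$ be the base scheme of $V:=\HH^0(\bbP,I_{Z/\bbP}(e))$. Every section of $\Oh_X(e)$ lifts to a form of degree $e$, so $V$ surjects onto $\HH^0(X,I_{Z/X}(e))$. Thus (b) says that
\begin{equation}\label{base}
X\cap B=Z\quad\text{as schemes.}
\end{equation}
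Put $t:=d+e-n-2$. Since $\omega_X=\Oh_X(d-n-2)$, condition (c) reads $\HH^0(\omega_Z(-t))\ne0$, while (a) reads $t>3e-n-2$. By Lemma \ref{ci}, we must have $\dim B\ge n-1$.

Choose a subvariety $\Sigma\subset B$ of dimension $n-1$. As $X$ is a hypersurface, $X\cap\Sigma$ has dimension at least $n-2$. By \eqref{base} it is a closed subscheme of $Z$. But $Z$ is integral of dimension $n-2$, so every proper closed subscheme of $Z$ has smaller dimension. Therefore $X\cap\Sigma=Z$ as schemes.
\end{proof}

The rest of this section contains complements to the theorem.

\begin{remark}\label{normal}
Suppose that $Z=X\cap\Sigma$ is extendable. Then $f$ is a nonzerodivisor on $\Sigma$, so it identifies $I_{Z/\Sigma}$ with $\Oh_\Sigma(-d)$. The resulting surjection
\begin{equation}\label{retraction}
I_{Z/\bbP}/I_{Z/\bbP}^2\longrightarrow I_{Z/\Sigma}/I_{Z/\Sigma}^2\cong\Oh_Z(-d)
\end{equation}
sends $f$ to $1$. This is the familiar fact that the conormal sequence of $Z\subset X\subset\bbP$ splits for extendable $Z$ (cf.\ \cite{MKRR09}). So the splitting, which is the main step in \cite{RR25}, here comes after extendability.
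\end{remark}

\begin{remark}\label{sharp}
Take general forms $g_1,g_2,g_3,h_1,h_2,h_3$ of degree $e$ on $\bbP^5$, and set
$$f=g_1h_1+g_2h_2+g_3h_3,\qquad Z=\{g_1=g_2=g_3=0\}.$$
Then $Z$ is a smooth irreducible surface. The hypersurface $X$ has degree $2e$, and it is smooth because it is so for $g_i=x_i^e-y_i^e$, $h_i=x_i^e+y_i^e$. Condition (b) holds, and so does (c), since $\omega_Z\otimes\omega_X^{-1}=\Oh_Z(e)$. However, there is no nonzero map from $I_{Z/\bbP}/I_{Z/\bbP}^2=\Oh_Z(-e)^{\oplus3}$ to $\Oh_Z(-2e)$. By \eqref{retraction}, $Z$ is not extendable. A general hyperplane section gives the same example with $n=3$.
\end{remark}

The proof of Theorem \ref{strong} uses that $Z$ is integral. If (c) is strengthened to global generation, which is still weaker than (iii), a linkage argument covers reducible and nonreduced schemes as well.

\begin{prop}\label{schemes}
Let $X\subset\bbP$ be a smooth hypersurface of degree $d>2e>0$, and let $Z\subset X$ be a subscheme of pure codimension $2$. If $I_{Z/X}(e)$ and $\omega_Z\otimes\omega_X^{-1}(-e)$ are globally generated, then $Z$ is extendable.
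\end{prop}

\begin{proof}
Define $V$ and $B$ as before, so that \eqref{base} holds. For general $g_1,g_2\in V$, the schemes $T:=\{g_1=g_2=0\}$ and $Y:=X\cap T\supset Z$ are complete intersections of dimensions $n-1$ and $n-2\ge1$. In particular, the homogeneous ideal of $Y$ is $(f,g_1,g_2)$, and sections of $\Oh_Y(e)$ lift to forms of degree $e$.

Let $K\subset\Oh_Y$ be the annihilator of $I_{Z/Y}$. Since $\omega_Z\cong\mathcal Hom_Y(\Oh_Z,\omega_Y)$ and $\omega_Y\cong\omega_X(2e)|_Y$, we have
$$K(e)\cong\omega_Z\otimes\omega_X^{-1}(-e).$$
So the ideal $K$ is generated by forms $h_1,\dots,h_s$ of degree $e$. Define $\Sigma\subset T$ by the kernel of
$$(h_1,\dots,h_s):\Oh_T\longrightarrow\Oh_T(e)^{\oplus s}.$$
As $\Oh_\Sigma$ embeds in $\Oh_T(e)^{\oplus s}$, all associated points of $\Sigma$ have codimension $2$ in $\bbP$.

For $g\in V$, the product $gh_j$ lies in $(f,g_1,g_2)$. Its degree is $2e<d$, so it lies in $(g_1,g_2)$. Thus $\Sigma\subset B$, and $X\cap\Sigma\subset Z$ by \eqref{base}. Conversely, a local equation of $\Sigma$ annihilates $K$, and hence $\omega_Z$. At each generic point $\eta$ of $Z$, the stalk $\omega_{Z,\eta}$ is the Matlis dual of $\Oh_{Z,\eta}$, and so is faithful. Since $Z$ is pure, the equation vanishes on $Z$. Hence $Z\subset X\cap\Sigma$.
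\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{bundles}}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Theorem \ref{strong}. As $e\ge1$, condition (i) gives
$$2d-4\ \ge\ \frac{(e+5)(e+4)(e+3)}{24}\,(e+2)\ \ge\ 5(e+2),$$
which implies (a). Condition (b) is (ii); when $n=3$, it holds because $I_{Z/X}(e)$ is a quotient of $I_{Z/\bbP^4}(e)$. Finally, the module in (iii) is nonzero and generated in degree $-e$, so its part of degree $-e$ is nonzero. This is (c).
\end{proof}

\begin{remark}
If $I_{Z/\bbP^4}(e)$ is globally generated, then $B=Z$, and (iii) forces $d\le2e$ by Lemma \ref{ci}. So the hypotheses of the case $n=3$ of Theorem \ref{main} cannot all hold at once. Theorem \ref{strong} shows that the weaker condition (ii) suffices for threefolds too.
\end{remark}

For Theorem \ref{bundles} we first extend $E$, by the classical device of lifting the sections which define a morphism on an ample divisor (see \cite{BI09} for a survey of such extension problems). That an ACM bundle splits once it extends is proved in \cite[Section 3.1]{MKRR09}; we include a short argument.

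\begin{proof}[Proof of Theorem \ref{bundles}]
Write $E=\phi^*Q$, where $\phi:X\to G$ is the morphism to the Grassmannian defined by $\HH^0(X,E)$, and $Q$ is the universal quotient bundle. The Pl\"ucker coordinates of $\phi$ are sections of $\Oh_X(e)$. Lift them to forms of degree $e$, and let $U\supset X$ be the complement in $\bbP$ of their common zeros. Substituting these forms into a Pl\"ucker quadric gives a form of degree $2e<d$ which vanishes on $X$, and is therefore zero. So $\phi$ extends to a morphism $U\to G$, and $E$ extends to a bundle on $U$. The double dual of any coherent extension of this bundle is a reflexive sheaf $F$ on $\bbP$ with an exact sequence
$$0\longrightarrow F(-d)\stackrel{f}{\longrightarrow}F\longrightarrow E\longrightarrow0.$$

Dualizing a presentation of $F^\vee$ exhibits $F$ as the kernel of a map between sums of line bundles. It follows that $M:=\HH^0_*(F)$ is finitely generated and that $\HH^1(F(t))=0$ for $t\ll0$. Since $\HH^1_*(E)=0$, every map $\HH^1(F(t-d))\to\HH^1(F(t))$ is surjective. Hence $\HH^1_*(F)=0$, and $M/fM=\HH^0_*(E)$. The latter module has depth $n+1$ because $E$ is ACM. As $f$ is a nonzerodivisor on $M$, the module $M$ has depth $n+2$ over $\mathbb C[x_0,\dots,x_{n+1}]$, so it is free by the Auslander--Buchsbaum formula. Thus $F$, and with it $E$, is a direct sum of line bundles.
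\end{proof}

\begin{thebibliography}{MKRR09}

\bibitem[BI09]{BI09} Beltrametti, M. C., Ionescu, P., {\it A view on extending morphisms from ample divisors}, arXiv:0907.2338.

\bibitem[CY25]{CY25} Chen, N., Yang, D., {\it Subvarieties of low degree on general hypersurfaces}, arXiv:2510.11865.

\bibitem[GH85]{GH85} Griffiths, P., Harris, J., {\it On the Noether--Lefschetz theorem and some remarks on codimension-two cycles}, Math. Ann. 271 (1985), no. 1, 31--51.

\bibitem[Har77]{Har77} Hartshorne, R., {\it Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

\bibitem[LRR26]{LRR26} Lopez, A. F., Ravindra, G. V., Raychaudhury, D., {\it Vector bundles of small regularity on hypersurfaces via Griffiths' infinitesimal invariant}, arXiv:2612.33624.

\bibitem[MKRR09]{MKRR09} Mohan Kumar, N., Rao, A. P., Ravindra, G. V., {\it On codimension two subvarieties in hypersurfaces}, Motives and algebraic cycles, 167--174, Fields Inst. Commun. 56, Amer. Math. Soc., Providence, RI, 2009; arXiv:1005.3990.

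\bibitem[PS74]{PS74} Peskine, C., Szpiro, L., {\it Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974), 271--302.

\bibitem[RR25]{RR25} Ravindra, G. V., Raychaudhury, D., {\it Extendable codimension two subvarieties in a general hypersurface}, arXiv:2510.08108. (We quote the arXiv text. A corrigendum to the journal version is announced in \cite{LRR26}; we have not seen it.)

\bibitem[Voi89]{Voi89} Voisin, C., {\it Sur une conjecture de Griffiths et Harris}, Algebraic curves and projective geometry (Trento, 1988), 270--275, Lecture Notes in Math. 1389, Springer, Berlin, 1989.

\end{thebibliography}
\end{document}
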